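\documentclass[aps,pra,10pt,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact limits of motion-enhanced entanglement in excitation transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entanglement molecular motion can sustain while an excitation crosses a lossy chain to a sink. We derive bounds on the average concurrence, and on its tradeoff with the sink population, that hold for every motion and chain length and are sharp without dephasing. Static chains miss the end-to-end optimum by a margin independent of their length. For a dimer, harmonic oscillation approaches the optimal time-integrated concurrence at an explicit frequency and phase, and we construct the optimal motion when the amplitude is limited. At every dephasing rate, motion outperforms the best static dimer. The largest possible gain lies between $\pi/2$ and $1+\pi^2/16$, and the gain tends to one under strong dephasing.
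\end{abstract}
\maketitle

Noise destroys entanglement, but a driven system can retain more of it than a static one. The work bearing on this effect in molecular aggregates falls into three groups. The first treats motion as a resource. Cai \emph{et al} \cite{Cai} showed that oscillating molecules can become entangled repeatedly in a hot environment. Asadian \emph{et al} \cite{Asadian} introduced the moving chain studied below and explained its improved efficiency by fast transfer followed by locking. Closest to the present work, Song \emph{et al} \cite{Song} found numerically that a harmonically oscillating dimer can have a larger average concurrence than the dimer frozen at its closest distance, by factors of $1.29$ to $1.44$ in their three examples. They also reported a tradeoff with the sink population, and that dephasing leaves their conclusions intact. Recent Floquet studies \cite{Meneses,Akbari} treat the average concurrence of qubits under prescribed modulations of their coupling.

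The second group relates entanglement and coherence to transport. Sarovar \emph{et al} \cite{Sarovar} quantified entanglement in a light-harvesting complex, and Fassioli and Olaya-Castro \cite{Fassioli} compared a time-weighted entanglement with the quantum yield. Yang and Cao \cite{Yang} connected coherence, flux and efficiency, and Liebert and Scholes \cite{Liebert} bounded the effect of initial coherence on trapping.

The third group applies optimal control. Sauer \emph{et al} \cite{Sauer} optimized the entanglement that Hamiltonian control can uphold at asymptotic times, and Cao \emph{et al} \cite{Cao} optimized time-dependent couplings numerically for transport. We borrow two ideas from this field. One is to treat the orientation of the state as the control and to certify optimality with a value function \cite{Khaneja,Sklarz}. The other is a saturated pulse followed by a weak holding field \cite{Lapert,Weiss}.

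To our knowledge, however, the largest entanglement that motion can produce during transfer has not been determined. Nor has it been shown that motion beats every static geometry, rather than just the closest one. Here we answer both questions analytically.

We use the model of Refs.~\cite{Asadian,Song}. Let $|n\rangle$ denote an excitation on molecule $n$, let $|0\rangle$ be the ground state, and let $|N+1\rangle$ be the sink. For equal site energies,
\begin{equation}
H(t)=\sum_{n=1}^{N-1}J_n(t)\left(|n\rangle\langle n+1|+|n+1\rangle\langle n|\right).
\end{equation}
A \emph{motion} is any choice of bounded, piecewise continuous couplings $J_n(t)\ge0$. With $D[L]\rho=2L\rho L^\dagger-\{L^\dagger L,\rho\}$, the master equation is
\begin{align}
\dot\rho={}&-i[H,\rho]+\Gamma_sD\big[|N+1\rangle\langle N|\big]\rho\nonumber\\
&+\sum_{n=1}^N\Big(\Gamma_nD\big[|0\rangle\langle n|\big]+\gamma_nD\big[|n\rangle\langle n|\big]\Big)\rho ,
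\end{align}
where $\Gamma_n>0$, $\Gamma_s$ and $\gamma_n$ are the dissipation, trapping and dephasing rates. The initial state is $|1\rangle$. Put $K_n=\Gamma_n$ for $n<N$, $K_N=\Gamma_N+\Gamma_s$, and $K=\mathrm{diag}(K_n)$. The chain population $P=\sum_{n=1}^N\rho_{nn}$ and the sink population $p$ obey
\begin{equation}
\dot P=-2\sum_nK_n\rho_{nn},\qquad \dot p=2\Gamma_s\rho_{NN}.
\label{balance}
\end{equation}
Thus $P$ decays exponentially, uniformly in the motion, which justifies the limits taken under time integrals below. Without dephasing, the chain block of $\rho$ is the unnormalized pure state $\sum_n(-i)^{n-1}x_n|n\rangle$, with real $x_n$ and
\begin{equation}
\dot x_n=J_{n-1}x_{n-1}-J_nx_{n+1}-K_nx_n ,
\label{amp}
\end{equation}
where $x_0=x_{N+1}=0$.

The concurrence \cite{Wootters} of molecules $m$ and $n$ is $C_{mn}=2|\rho_{mn}|$ \cite{Sarovar}. We consider any sum $C=\sum_{m<n}W_{mn}C_{mn}$, where $W$ is symmetric with nonnegative entries and zero diagonal. Bars denote averages over $[0,T]$. For the whole process we use the integrated entanglement $E=\int_0^\infty C\,dt$, the efficiency $\eta=p(\infty)$, and the residence times $\tau_n=\int_0^\infty\rho_{nn}\,dt$.

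\emph{Theorem 1.} Let $\Lambda[\cdot]$ denote the largest eigenvalue. For real $\mu$, let $v$ solve
\begin{equation}
v'(s)=\Lambda\big[W+2\mu\Gamma_s s|N\rangle\langle N|-2v(s)K\big]
\label{ode}
\end{equation}
with $v(0)=0$. For every motion and all dephasing rates,
\begin{gather}
\bar C+\mu\bar p\le v(T)/T,\label{finite}\\
E\le\sum_{m,n}W_{mn}\sqrt{\tau_m\tau_n},\qquad 2\sum_nK_n\tau_n=1.\label{infinite}
\end{gather}
Without dephasing both bounds are sharp. That is, $v(T)/T$ is the supremum over motions, and every nonnegative $(\tau_n)$ obeying the sum rule is approached by motions that saturate Eq.~(\ref{infinite}) in the limit.

\emph{Proof.} Put $y_n=\sqrt{\rho_{nn}}$. Positivity of $\rho$ gives $C\le y^{\mathsf T}Wy$. Let $A(t)$ be the matrix in Eq.~(\ref{ode}) at $s=T-t$. By Eq.~(\ref{balance}),
\begin{align}
&C+\mu(T-t)\dot p+\frac{d}{dt}\big[v(T-t)P\big]\nonumber\\
&\qquad\le y^{\mathsf T}\big(A-\Lambda[A]\big)y\le0 .
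\label{verify}
\end{align}
Since $\int_0^T(T-t)\dot p\,dt=T\bar p$, integration gives Eq.~(\ref{finite}). Equation~(\ref{infinite}) follows from the Cauchy--Schwarz inequality and the integral of Eq.~(\ref{balance}).

For sharpness, Eq.~(\ref{amp}) shows that a pulse on bond $n$ of vanishing duration rotates $(x_n,x_{n+1})$ through its area $\int J_n\,dt$. Positive areas give all angles modulo $2\pi$, and these rotations connect any two directions in $\mathbb R^N$. The off-diagonal entries of $A(t)$ are nonnegative, so it has a top eigenvector with nonnegative entries. Rotate $x$ onto this eigenvector at intervals $\Delta t$, and keep the couplings at fixed values in between. Then $C=y^{\mathsf T}Wy$ throughout. Between pulses, $A$ and the direction of $x$ change by $O(\Delta t)$, so the middle expression in Eq.~(\ref{verify}) is $O(\Delta t)$. Letting $\Delta t\to0$ proves the first claim.

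For the second, reset $x$ instead to the direction of $(\sqrt{\tau_n})$. With $\tau=\sum_n\tau_n$, the sum rule gives $x_n\to\sqrt{\tau_n/\tau}\,e^{-t/2\tau}$. This limit has the required residence times and saturates Eq.~(\ref{infinite}). $\square$

The upper bounds use only positivity and Eq.~(\ref{balance}). They therefore also hold for every initial single-excitation state of the chain, for time-dependent site energies, and for couplings of any range.

From now on $C=C_{1N}$. Put $q=2K_N\tau_N$, so that $\eta=q\Gamma_s/K_N$. Since $2K_1\tau_1\le1-q$, Theorem 1 gives the exact tradeoff curve
\begin{equation}
E\le\sqrt{\frac{q(1-q)}{K_1K_N}}\le E_*\equiv\frac1{2\sqrt{K_1K_N}} .
\label{front}
\end{equation}
It does not depend on the length of the chain. Along this curve, entanglement competes with transfer only when $\eta>\Gamma_s/2K_N$. Below that efficiency the two increase together.

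We next show that no design of static couplings can replace the motion.

\emph{Theorem 2.} Let $\Gamma_n=\Gamma$ and $\gamma_n=0$. There is a $\nu>0$, depending only on $\Gamma_s/\Gamma$, such that every static chain of any length $N\ge2$ has $E\le(1-\nu)E_*$.

\emph{Proof.} Rescale time so that $\Gamma=1$, and suppose that a sequence of static chains has $E\to E_*$. The sum rule gives $1-E/E_*=2\int_0^\infty Q\,dt$, where
\begin{equation}
Q=\big(\sqrt{K_1}|x_1|-\sqrt{K_N}|x_N|\big)^2+\sum_{1<n<N}x_n^2 .
\end{equation}
Along a subsequence, $Q\to0$ for almost every $t$. Because $P\ge e^{-2K_Nt}$, at such times
\[
(|x_1|,|x_N|)/\sqrt P\to(\cos\alpha,\sin\alpha),
\]
with $\tan\alpha=\sqrt{K_1/K_N}\le1$, and the interior population tends to zero. Bounded convergence of $\dot P/P$ then gives $P\to e^{-kt}$, where $k=2K_1\cos^2\alpha+2K_N\sin^2\alpha$.

Write Eq.~(\ref{amp}) as $\dot x=Bx$. With $U=\mathrm{diag}[(-1)^{n-1}]$ we have $B^{\mathsf T}=UBU$. Since $B$ is constant, this implies
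\begin{equation}
x_1(t+s)=\sum_n(-1)^{n-1}x_n(t)x_n(s).
\end{equation}
Choose $t$ and $s$ such that convergence holds at $t$, $s$ and $t+s$. The interior terms vanish in the limit by the Cauchy--Schwarz inequality, leaving $\cos\alpha=|\cos^2\alpha\pm\sin^2\alpha|$. This is impossible, since $0\le\cos2\alpha<\cos\alpha<1$ for $0<\alpha\le\pi/4$. $\square$

We now turn to the dimer, with coupling $J(t)$. Put $\lambda=K_1+K_2$ and $\delta=K_2-K_1$, and assume $\delta\ge0$. Equal dissipation rates give $\delta=\Gamma_s$. We leave out dephasing until Theorem 5. Writing $x=\sqrt P(\cos\frac\theta2,\sin\frac\theta2)$, we have $\theta(0)=0$, $C=P|\sin\theta|$, and
\begin{equation}
\dot\theta=2J-\delta\sin\theta,\qquad \dot P=-\kappa(\theta)P,
\label{angle}
\end{equation}
where $\kappa(\theta)=\lambda-\delta\cos\theta$. The function $f=|\sin\theta|/\kappa$ vanishes at $0$ and $\pm\pi$. It reaches its maximum $E_*$ at $\pm\theta_*$, where $\theta_*=\arccos(\delta/\lambda)$, and $f'\ne0$ on the four open arcs between these points. The coupling that holds $\theta$ at $\theta_*$ is $J_*=\frac\delta2\sin\theta_*$.

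Specially shaped pulses are not needed to approach the curve (\ref{front}). It suffices to use the harmonic motion of Refs.~\cite{Asadian,Song},
\begin{equation}
J(t)=J_0\left[1-2a\sin(\omega t+\phi)\right]^{-3},
\label{harm}
\end{equation}
whose mean is $J_{\rm av}=J_0(1+2a^2)(1-4a^2)^{-5/2}$ \cite{Asadian}.

\emph{Theorem 3.} Fix $J_0>0$ and $\vartheta\in(0,\pi)$. Choose $\omega$ and $\phi\in(-\pi/2,3\pi/2)$ by
\begin{gather}
\omega=2J_{\rm av}-\delta\sin\vartheta,\\
\frac{2J_0}{\omega}\int_\phi^{3\pi/2}\frac{ds}{(1-2a\sin s)^3}=\vartheta .
\label{phase}
\end{gather}
As $a\to1/2$, we have $E\to f(\vartheta)$ and $q\to K_2(1-\cos\vartheta)/\kappa(\vartheta)$. These limits trace out the curve (\ref{front}) for all $0<q<1$, and $\vartheta=\theta_*$ gives $E_*$.

\emph{Proof.} In this limit $\omega\to\infty$. The phase exists because the left side of Eq.~(\ref{phase}) is at least $2\pi$ at $\phi=-\pi/2$. Define $\Phi(t)=\int_0^t(2J-\delta\sin\vartheta)\,dt'$. It increases by exactly $2\pi$ per period, and equals $\vartheta+O(1/\omega)$ at the first instant of largest separation.

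Fix a small $\beta>0$. Whenever $\omega t+\phi$ is at least $\beta$ away from $\pi/2$ modulo $2\pi$, we have $J\le J_0(1-\cos\beta)^{-3}$, uniformly in $a$. At those times, therefore, $\Phi=\vartheta+O(1/\omega)$ modulo $2\pi$. The other times fill a fraction $\beta/\pi$ of each period. Hence $\Phi\to\vartheta$ modulo $2\pi$, in measure on bounded intervals.

The difference $\chi=\theta-\Phi$ satisfies $\chi(0)=0$ and
\[
|\dot\chi|\le\delta|\chi|+\delta|\sin\Phi-\sin\vartheta| .
\]
By Gronwall's inequality, $\chi\to0$ uniformly on bounded intervals. Thus $P\to e^{-\kappa(\vartheta)t}$, and dominated convergence gives both limits. Substituting them into Eq.~(\ref{front}) gives equality in its first bound. $\square$

Real molecules have a limited amplitude, which confines $J$ to an interval $[J_-,J_+]$. This problem can also be solved. For $\mu=0$, Eq.~(\ref{ode}) reads $v'=R-\lambda v$ with $R=\sqrt{1+\delta^2v^2}$. Its solution increases from $0$ to $E_*$ according to
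\begin{equation}
4K_1K_2\,s=-\delta\,\mathrm{arsinh}(\delta v)-\lambda\ln(R-\lambda v).
\label{closed}
\end{equation}
Define $\theta_T(t)\in[\theta_*,\pi/2]$ by $\cot\theta_T=\delta\,v(T-t)$.

\emph{Theorem 4.} Let $0\le J_-<J_+$ and $J_+\ge\delta$, and restrict $J(t)$ to $[J_-,J_+]$.

(a) If $J_-\le J_*$, then for every $T$ the average $\bar C$ is maximized by keeping $J=J_+$ until $\theta$ meets $\theta_T$, and afterwards setting
\begin{equation}
J=\sin\theta_T\left(\delta-\tfrac\lambda2\cos\theta_T\right).
\label{hold}
\end{equation}
The same rule with $\theta_T=\theta_*$ maximizes $E$.

(b) If $J_->J_*$, then $E$ is maximized by a motion taking only the values $J_\pm$. Either this motion is periodic, with four switchings per turn of $\theta$, or it switches at most once. The periodic case holds whenever $J_->\delta/2$.

\emph{Proof.} (a) Differentiation gives $\dot\theta_T=\sin\theta_T(\delta-\lambda\cos\theta_T)$, so Eq.~(\ref{hold}) keeps $\theta=\theta_T$. Its right side increases from $J_*$ to $\delta$ on $[\theta_*,\pi/2]$, and is therefore admissible. Integrating $C+\frac d{dt}[v(T-t)P]$ yields, for any motion,
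\begin{align}
v(T)-T\bar C=\int_0^TPR\,\big(&1-|\sin\theta|\sin\theta_T\nonumber\\
&-\cos\theta\cos\theta_T\big)\,dt ,
\end{align}
with $R$ evaluated at $v(T-t)$. The integrand is nonnegative, and for the proposed motion it vanishes after the meeting time.

Before that time, let $\theta_+$ be the angle of the proposed motion. Comparison in Eq.~(\ref{angle}) gives $0\le\theta\le\theta_+\le\theta_T\le\pi/2$ for every competitor. Since $\kappa$ is nondecreasing on this range, the competitor's $P$ is at least as large. So is its bracket, which equals $1-\cos(\theta_T-\theta)$. The proposed motion therefore minimizes the integrand at every instant. For $E$, repeat the argument with $v\equiv E_*$.

(b) Put $F_\pm=2J_\pm-\delta\sin\theta$, so that $F_+>0$. Let $\theta_s$ be the first positive zero of $F_-$, or $\pi$ if there is none. Then $\theta_s>\theta_*$, and $F_->0$ on $[-\pi,\theta_s)$. For $\zeta\in[\theta_*,\theta_s)$, let $u=u_\zeta$ solve
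\begin{equation}
u'=\begin{cases}\kappa(u-f)/F_+,&u\ge f,\\ \kappa(u-f)/F_-,&u<f,\end{cases}
\label{hjb}
\end{equation}
on $[-\pi,\pi]$, with $u(\zeta)=f(\zeta)$. To the right of $\zeta$ the function $f$ decreases, so the solution of the first branch stays above it. Hence $F_-$ is used only where it is positive, and $u_\zeta$ is well defined and continuous in $\zeta$.

For every admissible $J$, Eq.~(\ref{hjb}) gives $\dot\theta u'\le\kappa(u-f)$, that is,
\begin{equation}
\frac d{dt}\big[Pu(\theta)\big]\le-C .
\end{equation}
Equality holds for the rule ``use $J_+$ where $u>f$ and $J_-$ where $u<f$''. Extend $u$ periodically. The angle crosses odd multiples of $\pi$ only upwards, and there $u$ drops by $m(\zeta)=u_\zeta(\pi)-u_\zeta(-\pi)$. Consequently $m(\zeta)\ge0$ implies $E\le u_\zeta(0)$ for all admissible motions.

As $\theta$ increases, a solution of Eq.~(\ref{hjb}) can leave neither the region $u\ge E_*$ nor the region $u\le0$. For $\zeta>\theta_*$ this forces $0<u<E_*$ on $[-\pi,\zeta]$. The sign of $u-f$ thus alternates at $-\pi,-\theta_*,0,\theta_*,\pi$. At a zero of $u-f$ its derivative is $-f'$, so each of the four arcs contains exactly one zero. Letting $\zeta\to\theta_*$ gives $u_{\theta_*}(-\pi)\le E_*$, while $u_{\theta_*}(\pi)>E_*$. Hence $m(\theta_*)>0$.

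If $m(\zeta)=0$ for some $\zeta$, the rule attains $u_\zeta(0)$ and is optimal. Its angular velocity is bounded below by a positive constant, so the motion is periodic and switches at the four zeros. When $J_->\delta/2$, the construction extends to $\zeta=\pi$. There $u(\pi)=0$, and $u(-\pi)>0$ because a solution starting at or below zero ends strictly below zero. Then $m(\pi)<0$, so $m$ does have a zero.

In the remaining case $m>0$ throughout and $F_-(\theta_s)=0$. Starting from $\theta=0$, the rule uses $J_+$ up to an angle below $\theta_*$, and then $J_-$ until it reaches $\zeta$ at a time $t_\zeta$. Keeping $J_-$ for ever afterwards gives $E\ge u_\zeta(0)-P(t_\zeta)E_*$. As $\zeta\to\theta_s$ we have $t_\zeta\to\infty$, so motions with one switch approach the supremum. Their $E$ is continuous in the switching angle on $[0,\theta_*]$, so one of them attains it. $\square$

Oscillation is thus optimal when the molecules cannot separate far enough to stop the Rabi cycle. This includes the amplitude $a=1/4$ of Ref.~\cite{Song}, where $J_-=8/27$, $J_+=8$ and $\delta=1/2$.

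For a numerical comparison, take the rates stated there, $\Gamma_1=\Gamma_2=0.2$ and $\Gamma_s=0.5$, with $T=8$. Equation~(\ref{closed}) gives $\sup\bar C\approx0.166$ at unrestricted amplitude. A strongly coupled static dimer has $\bar C\to2(1-e^{-\lambda T})/(\pi\lambda T)\approx0.088$, by the averaging argument below. The static value $0.1133$ quoted in Ref.~\cite{Song} instead matches $\Gamma_1=\Gamma_2=0.1$, the choice of Ref.~\cite{Asadian}, for which $\sup\bar C\approx0.243$. The optimal enhancement over this benchmark is $1.88$ for the first set of rates and $2.14$ for the second.

The closest distance need not be the best static one, however. Our last result compares the best motion with the best static dimer, and includes dephasing. Put $g=\gamma_1+\gamma_2$. Let $E_{\rm opt}$ be the supremum of $E$ over all motions, let $S(J)$ be the value of $E$ at constant coupling $J$, and define the gain $G=E_{\rm opt}/\sup_JS(J)$.

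\emph{Theorem 5.} For all $K_2\ge K_1>0$ and $g\ge0$,
\begin{equation}
1<G\le\min\left\{1+\frac{\pi^2}{16},\ \sqrt{1+\frac\lambda g}\right\},
\label{gain}
\end{equation}
where the second entry is infinite at $g=0$. For $\delta=g=0$, the gain is exactly $\pi/2$.

\emph{Proof.} Choose units with $\lambda=1$ and put $\sigma=K_1/K_2$, so that $1/K_2=1+\sigma$. Let $z=\rho_{11}-\rho_{22}$ and $c=2\,\mathrm{Im}\rho_{12}$. The real part of $\rho_{12}$ stays zero, so $C=|c|$, and
\begin{gather}
\dot P=-P+\delta z,\qquad \dot z=-z+\delta P-2Jc,\nonumber\\
\dot c=-(1+g)c+2Jz .
\label{bloch}
\end{gather}

We first obtain two static values. For constant $J$, integrating Eq.~(\ref{bloch}) over all times gives three linear equations, whose solution is
\[
\int_0^\infty c\,dt=\frac{K_2J}{K_1K_2(1+g)+J^2}.
\]
Maximizing over $J$, we find
\begin{equation}
\sup_JS\ge S_1\equiv\frac1{2\sqrt{\sigma(1+g)}} .
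\end{equation}
Next put $\Psi=2\int_0^tJ\,dt'$ and $\xi=(z+ic)e^{-i\Psi}$. Then
\[
\dot\xi=-(1+\tfrac g2)\xi+\delta Pe^{-i\Psi}+\tfrac g2\xi^*e^{-2i\Psi}.
\]
Suppose $e^{i\Psi}$ is periodic with a period tending to zero, and that $e^{i\Psi}$ and $e^{2i\Psi}$ have zero mean. Since $\dot P$ and $\dot\xi$ are uniformly bounded, integration by parts removes the last two terms in the limit. Hence $\xi\to e^{-(1+g/2)t}$ and
\begin{equation}
E\to\frac{\langle|\sin\Psi|\rangle}{1+g/2},
\label{average}
\end{equation}
where the brackets denote the mean over a period. In particular, $S(\infty)=S_2\equiv(2/\pi)/(1+g/2)$.

To prove $G>1$, use short pulses to step $\Psi$ rapidly through $\pi/4,3\pi/4,5\pi/4,\dots$ at equal intervals. Then $\langle|\sin\Psi|\rangle=1/\sqrt2>2/\pi$, so $E_{\rm opt}>S(\infty)$. For finite $J$ and small $t$,
\[
(P,z,c)=e^{-2K_1t}(1,\cos2Jt,\sin2Jt)+O(t^2),
\]
and the entanglement accumulated up to time $t$ is $O(t^2)$. The pure state in parentheses can be prepared at time zero by a pulse. At fixed $J$, the functional $E$ is positively homogeneous and Lipschitz in the initial data. Therefore
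\[
S(J)\le e^{-2K_1t}E_{\rm opt}+O(t^2)<E_{\rm opt}
\]
for small $t>0$. Since $S$ is continuous on the compact interval $[0,\infty]$, we conclude that $G>1$.

For the upper bound, write $z+ic=re^{i\theta}$, where $r\le P$, and define $V=(r+\delta P)/(2K_2)$. Then $V(0)=1$, because $1+\delta=2K_2$. The coupling drops out of $\dot V$:
\begin{align}
2K_2\dot V&=-\delta P(1-\cos\theta)\nonumber\\
&\quad-r(1-\delta^2\cos\theta+g\sin^2\theta)\nonumber\\
&\le-r\big[2K_2\kappa(\theta)+g\sin^2\theta\big].
\end{align}
Almost everywhere on the set $r=0$ we simply have $\dot V\le0=C$. Thus $\dot V\le-hC$, and so $E_{\rm opt}\le1/h$, where
\begin{equation}
h=\min_{0<\theta<\pi}\left[\frac{\kappa(\theta)}{\sin\theta}+\frac{g\sin\theta}{2K_2}\right].
\end{equation}
Call the first term $X$. It satisfies $X\ge X_0\equiv1/E_*=2K_2\sqrt\sigma$. Because $\kappa\ge2K_1$, the second term is at least $g\sigma/X$. It follows that $h\ge2\sqrt{g\sigma}$ and $G\le1/(hS_1)\le\sqrt{1+1/g}$. This is the second bound in Eq.~(\ref{gain}), and it implies the first when $g\ge1$.

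For $g\le1$ we have $g\sigma\le X_0^2$, so $X+g\sigma/X$ increases for $X\ge X_0$, and
\[
h\ge X_0\left(1+\frac g{4K_2^2}\right).
\]
If $K_2^2\ge1/2$, then $(hS_1)^2\ge(K_2^2+g/2)/(1+g)\ge1/2$, so $G\le\sqrt2$. If $K_2^2\le1/2$, then $h\ge X_0(1+g/2)\ge X_0\sqrt{1+g}$. Hence $hS_1\ge K_2$ and $hS_2\ge4K_2\sqrt\sigma/\pi$, which give
\[
G\le(1+\sigma)\min\left\{1,\frac\pi{4\sqrt\sigma}\right\}\le1+\frac{\pi^2}{16}.
\]
The last step holds because $1+\sigma$ increases and $(1+\sigma)/\sqrt\sigma$ decreases on $(0,1]$, and the two branches meet at $\sigma=\pi^2/16$.

Finally, let $\delta=g=0$. Theorem 1 gives $E_{\rm opt}=1$. With $s=1/(2J)$,
\[
S(J)=\int_0^\infty e^{-t}|\sin2Jt|\,dt=\frac{s\coth(\pi s/2)}{1+s^2}.
\]
The inequality $y\coth y\le1+y^2/3$, together with $\pi^2<12$, shows that $S(J)\le2/\pi=S(\infty)$. So $G=\pi/2$. $\square$

For the rates stated in Ref.~\cite{Song} and $g=0$, the ratio $S_1/S_2=(\pi/4)\sqrt{K_2/K_1}$ is about $1.47$. Freezing the dimer at a better distance thus already raises $E$ by a factor comparable to those attributed there to motion. Theorem 5 isolates the part of the enhancement that requires motion. This part is present at every dephasing rate, but $G-1$ is at most $\lambda/2g$. Dephasing therefore reduces the relative advantage of motion as well as the amount of entanglement.

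In summary, we have found the optimal average entanglement of a moving dissipative chain and its exact tradeoff with transfer, and shown that static chains stay a finite distance below the end-to-end optimum. For a dimer we have constructed the optimal motions and located the largest gain over all static configurations between $\pi/2\approx1.571$ and $1+\pi^2/16\approx1.617$. The sharpness statements and static comparisons assume equal site energies. The limit in Theorem 3 lies outside the range of the dipole approximation for real molecules, so it is better suited to simulators with tunable couplings, whereas Theorem 4 applies at finite amplitude. The exact optimum with dephasing, the finite-time version of Theorem 4(b), and the value of $\nu$ in Theorem 2 remain open.

\end{document}
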